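# Periodic fluid–structure interaction without structural damping: a sharp resonance criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct strong time-periodic solutions for a three-dimensional Navier–Stokes fluid coupled across a moving interface to an undamped three-dimensional elastic solid. We give a necessary and sufficient condition on the period for solvability under all small smooth forces. For the multilayered model of Brandt, Mîndrilă and Roy, both structural dampings can be removed, in every geometry, outside a set of periods of Hausdorff dimension zero. Exceptional periods do occur. For a solid anchored on a star-shaped core and immersed in a container with a permeable wall, there are none: fluid viscosity alone prevents resonance at every period.

## 1. Introduction

Can the viscosity of a fluid prevent resonance in an elastic body that has no dissipation of its own? This question, studied by Galdi, Mohebbi, Zakerzadeh and Zunino [GMZZ], is central to periodic fluid–structure interaction. The best results known to me are the following. The literature is cited from memory.

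* **Moving interface, thick solid.** Brandt, Mîndrilă and Roy [BMR] construct small strong periodic solutions for a version of the multilayered model of Muha and Čanić [MC]. They assume a damped plate and a viscoelastic solid. The periodic weak solutions of Mîndrilă and Roy [MR] also require viscoelasticity. The remark following the main theorem of [BMR] says that this assumption seems essential even for weak solutions.
* **Moving interface, thin structure only.** Casanova [Ca] obtains strong periodic solutions for a damped beam. Mîndrilă and Schwarzacher [MS] obtain weak ones for an elastic plate.
* **Undamped thick solid.** Mosný, Muha, Schwarzacher and Webster [MMSW] treat the linear heat–wave system with a fixed interface, under geometric conditions and with a loss of derivatives. I also recall a recent preprint of Galdi, Muha and Webster deriving linear periodic solvability from polynomial stability.
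* **Initial value problem.** Undamped solids are treated locally in time by Coutand and Shkoller [CS]. Coutand [Co] obtains global solutions near a flat equilibrium for a wave model. These results do not concern periodic forcing.

I know of no previous periodic existence theorem, weak or strong, for a moving-interface problem with an undamped thick solid. We prove one, characterize the periods for which it holds, and justify the limit of vanishing structural damping.

Without damping, the linear estimates lose time derivatives, so the maximal regularity argument of [BMR] is unavailable. However, the elastic energy drops out of the energy identity over a period. Viscosity controls the velocity in $H^m_tH^1_x$. This in turn controls the domain map in $H^{m+1}_tH^1_x$ and the pressure in $H^{m-1}_tL^2_x$. We show that these three bounds close at top order without any top-order bound on the solid. The linear estimate is then needed only at low order, where any polynomial loss is affordable.

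The use of a harmonic domain map goes back to Beale. Time-differentiated energy estimates in moving coordinates appear in [CS] and in work of Guo and Tice. Our condition on the period is a Hautus-type test, as in control theory.

## 2. Models and results

Let $\mathbb T=\mathbb R/T\mathbb Z$ and $\tau_k=2\pi k/T$. The reference fluid and solid domains $\Omega,\Omega_s\subset\mathbb R^3$ are disjoint, bounded and connected. Their outer normals are $n,n_s$, and their interface is $\Gamma$. Put $\Gamma_f=\partial\Omega\setminus\Gamma$ and $\Gamma_s=\partial\Omega_s\setminus\Gamma$. With $\mathbb D$ the symmetric gradient, $\mu>0$ and $\lambda\ge0$, set
$$\sigma(v,p)=2\mathbb Dv-pI,\qquad \Sigma(d)=2\mu\mathbb Dd+\lambda(\operatorname{div}d)I,\qquad \mathcal Ld=\operatorname{div}\Sigma(d).$$

The fluid occupies the domain $\Omega(t)$ bounded by $\Gamma_f$ and $(\mathrm{id}+d(t))(\Gamma)$. We seek $T$-periodic solutions of
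$$
\begin{aligned}
&\partial_tv+(v\cdot\nabla)v=\operatorname{div}\sigma(v,p)+f,\quad \operatorname{div}v=0&&\text{in }\Omega(t),\\
&\partial_t^2d=\mathcal L(d+\delta\partial_td)+h&&\text{in }\Omega_s,\\
&v\circ(\mathrm{id}+d)=\partial_td\ \text{ on }\Gamma,\qquad d=0\ \text{ on }\Gamma_s.
\end{aligned}\tag{1}
$$
Let $n_t$ be the outer normal of $\Omega(t)$ and $\mathcal J$ the area Jacobian of the interface. The net force on the interface is
$$\mathcal T=-\mathcal J\,(\sigma(v,p)n_t)\circ(\mathrm{id}+d)-\Sigma(d+\delta\partial_td)n_s .$$

**Model I (multilayered wall).** Both domains are $C^2$, and $\Gamma=\omega\times\{0\}$ for a bounded $C^4$ domain $\omega\subset\mathbb R^2$, with $n=e_3$ on $\Gamma$. We impose $v=0$ on $\Gamma_f$, $d=\eta e_3$ on $\Gamma$, and
$$\partial_t^2\eta+\Delta^2\eta-\gamma\Delta\partial_t\eta=\mathcal T\cdot e_3+g,\qquad \eta(t)\in H^2_0(\omega),\qquad\int_\omega\eta=0 .$$
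The system of [BMR] is the case $\gamma=1$, $\delta>0$, except that we prescribe $f$ in physical coordinates.

**Model II (direct contact).** Both domains are smooth, $\Gamma$ is a common boundary component, and $\Gamma_f,\Gamma_s$ are nonempty. We impose $\mathcal T=0$ on $\Gamma$. The fixed wall is permeable: $\sigma(v,p)n+\beta v=0$ on $\Gamma_f$, for a fixed $\beta>0$.

Our main interest is $\delta=\gamma=0$. Terms written $[\,\cdot\,]_{\rm I}$ are present only in Model I.

### Solutions

Let $V$ consist of all $d\in H^1(\Omega_s)^3$ vanishing on $\Gamma_s$. In Model I we also require $d|_\Gamma=\eta e_3$, with $\eta\in H_0^2(\omega)$ of mean zero. The norm is $\|d\|_{H^1}+[\|\eta\|_{H^2}]_{\rm I}$.

Let $\Pi$ be the mean-zero subspace of $L^2(\Omega)$ in Model I, and all of $L^2(\Omega)$ in Model II. Let $Z$ consist of the triples $U=(u,\pi,d)$ with $\pi\in\Pi$, $d\in V$ and
$$\|U\|_Z=\|u\|_{W^{2,4}(\Omega)}+\|\pi\|_{W^{1,4}(\Omega)}+\|d\|_{W^{2,4}(\Omega_s)}+[\|\eta\|_{H^4(\omega)}]_{\rm I}<\infty .$$

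Let $\mathcal Ed$ be the harmonic field in $\Omega$ equal to $d$ on $\Gamma$ and to $0$ on $\Gamma_f$. Put
$$\xi=\mathcal Ed,\qquad X=\mathrm{id}+\xi .$$
Then $\|\xi\|_{W^{2,4}}\lesssim\|U\|_Z$. In Model I this uses $H^3\cap H^2_0(\omega)\subset W_0^{2,4}(\omega)$, which allows extension by zero. Since $W^{2,4}\subset C^1$, the map $X(t)$ is a diffeomorphism onto $\Omega(t)$ when $U$ is small.

A *strong solution* is a real $U\in C^2(\mathbb T;Z)$ for which $X(t)$ is such a diffeomorphism and
$$v=u\circ X^{-1},\qquad p=\pi\circ X^{-1}+[c(t)]_{\rm I},\qquad d$$
satisfy all equations almost everywhere, for some function $c$.

### The resonance criterion

For complex $\phi\in H^2\cap H_0^1(\Omega_s)^3$, define the traction that the interface can detect:
$$\mathcal O\phi=\Sigma(\phi)_{33}|_\Gamma-\frac1{|\omega|}\int_\Gamma\Sigma(\phi)_{33}\quad\text{(I)},\qquad \mathcal O\phi=\Sigma(\phi)n_s|_\Gamma\quad\text{(II)}.$$
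Set
$$\alpha(\tau)=\inf\Big\{\|(\mathcal L+\tau^2)\phi\|_{L^2(\Omega_s)}+\|\mathcal O\phi\|_{L^2(\Gamma)}:\ \phi\in H^2\cap H^1_0,\ \|\phi\|_{L^2}=1\Big\}.$$
Call $T$ **nonresonant** if there are $c_0>0$ and $s\ge0$ such that
$$\alpha(\tau_k)\ge c_0k^{-s}\qquad\text{for all }k\ge1,\tag{NR}$$
and **resonant** otherwise. This condition involves only the solid. It allows a harmonic $\tau_k$ to equal an eigenfrequency, provided the interface detects the corresponding modes.

**Theorem 1 (dichotomy).** Consider either model and fix $T>0$.

**(a)** Suppose $T$ is nonresonant. There are an integer $M=M(s)$ and constants $\varepsilon_0,r_0,C>0$ with the following property. For all $\delta,\gamma\in[0,1]$ and all forces with
$$\varepsilon:=\|f\|_{C_b^M(\mathbb T\times\mathbb R^3)}+\|h\|_{C^M(\mathbb T;L^4(\Omega_s))}+[\|g\|_{C^M(\mathbb T;L^2(\omega))}]_{\rm I}\le\varepsilon_0,$$
there is exactly one strong solution with $\|U\|_{C^2(\mathbb T;Z)}\le r_0$. It satisfies
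$$\|U\|_{C^2(\mathbb T;Z)}\le C\varepsilon .$$
It depends continuously on $(\delta,\gamma)\in[0,1]^2$ in $C^2(\mathbb T;C^1(\overline\Omega)\times C(\overline\Omega)\times C^1(\overline{\Omega_s}))$.

**(b)** Suppose $T$ is resonant and $\delta=0$. There is $h_*\in C^\infty(\mathbb T;H^2(\Omega_s)^3)$ such that, if $h$ is any nonzero multiple of $h_*$, there is no $T$-periodic solution with $d\in L^2(\mathbb T;V)$. This holds for all $f,g,\gamma$, and for weak or strong solutions of any size.

**Theorem 2 (the resonant periods).**

**(a)** In both models and every geometry, the resonant periods form a set of Hausdorff dimension zero.

**(b)** In Model II, suppose $(y-y_0)\cdot n_s\le0$ on $\Gamma_s$ for some $y_0$. Then every period is nonresonant.

**(c)** In Model I, suppose $\Omega_s$ is invariant under rotations about the vertical axis. Then the resonant periods contain a dense $G_\delta$ subset of $(0,\infty)$.

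Part (b) covers a solid of arbitrary smooth outer shape anchored on a star-shaped rigid core. Section 7 gives two further every-period results.

## 3. Formulation on the reference domain

Implicit constants may depend on the geometry, $T,\mu,\lambda,\beta$ and the constants in (NR). They never depend on $\delta,\gamma$, the Fourier index, or the truncation introduced below.

We use the following classical elliptic estimates [ADN, Ga], for $q=2,4$.

* On a bounded $C^2$ domain, a weak solution of the Dirichlet problem for the Laplace, Lamé or Stokes system is bounded in $W^{2,q}$ by the force in $L^q$ and the boundary value in $W^{2-1/q,q}$. For Stokes one adds the $W^{1,q}$ norm of the divergence, and the normalized pressure is bounded in $W^{1,q}$.
* The same holds in Model II for Stokes with Dirichlet data on $\Gamma$ and Robin data in $W^{1-1/q,q}(\Gamma_f)$, with no normalization of the pressure.
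* The solution operator of the clamped biharmonic problem maps $L^2(\omega)$ boundedly into $H^4(\omega)$.

Define the test space
$$\mathcal V=\{(\varphi,\psi)\in H^1(\Omega)^3\times V:\ \varphi=\psi\text{ on }\Gamma,\ [\varphi=0\text{ on }\Gamma_f]_{\rm I}\}.$$
In Model I write $\psi|_\Gamma=\zeta e_3$. With $(\cdot,\cdot)$ the $L^2$ product on the appropriate set, put
$$
\begin{aligned}
\mathfrak v(u,\varphi)&=2(\mathbb Du,\mathbb D\varphi)+\beta(u,\varphi)_{\Gamma_f},&
\mathfrak e(d,\psi)&=(\Sigma(d),\nabla\psi),\\
\mathfrak a(d,\psi)&=\mathfrak e(d,\psi)+[(\Delta\eta,\Delta\zeta)]_{\rm I},&
\mathfrak b(d,\psi)&=\delta\mathfrak e(d,\psi)+[\gamma(\nabla\eta,\nabla\zeta)]_{\rm I},\\
\mathfrak m(d,\psi)&=(d,\psi)+[(\eta,\zeta)]_{\rm I},&
\langle H,\psi\rangle&=(h,\psi)+[(g,\zeta)]_{\rm I}.
\end{aligned}
$$
The $\beta$ term is absent in Model I. Write $\|H\|=\|h\|_{L^4}+[\|g\|_{L^2}]_{\rm I}$.

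Korn's inequality, the trace theorem and Bogovskii's right inverse of the divergence give three facts.

* **(F1)** The form $\mathfrak a$ is coercive on $V$, and $\mathfrak v(\varphi,\varphi)\gtrsim\|\varphi\|_{H^1}^2$ for $(\varphi,\psi)\in\mathcal V$.
* **(F2)** If $(\varphi,\psi)\in\mathcal V$, then $\|\mathcal E\psi\|_{H^1(\Omega)}+\|\psi\|_{H^{1/2}(\partial\Omega_s)}\lesssim\|\varphi\|_{H^1}$.
* **(F3)** If $(\varphi,\psi)\in\mathcal V$, then $\operatorname{div}\varphi\in\Pi$. Every $\pi\in\Pi$ equals $\operatorname{div}\varphi$ for some $(\varphi,0)\in\mathcal V$ with $\|\varphi\|_{H^1}\lesssim\|\pi\|_{L^2}$.

For (F2) in Model I, the $H^{1/2}$ norms of the zero extensions of $\zeta$ to $\partial\Omega$ and to $\partial\Omega_s$ are both equivalent to its $H^{1/2}_{00}(\omega)$ norm. For (F3) in Model II, first remove the mean of $\pi$ using a fixed field that vanishes on $\Gamma$ and has nonzero flux through $\Gamma_f$.

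Given $F=(F^0,F^1,F^2)$ with $F^2\in\Pi$, the **linear problem** is
$$
\begin{gathered}
(u,\partial_td)\in\mathcal V,\qquad\operatorname{div}u=F^2,\\
(\partial_tu,\varphi)+\mathfrak v(u,\varphi)-(\pi,\operatorname{div}\varphi)+\mathfrak m(\partial_t^2d,\psi)+\mathfrak b(\partial_td,\psi)+\mathfrak a(d,\psi)\\
=(F^0,\varphi)+(F^1,\nabla\varphi)+\langle H,\psi\rangle\qquad\text{for all }(\varphi,\psi)\in\mathcal V .
\end{gathered}\tag{2}
$$
Test a real periodic solution with $(u,\partial_td)$ and integrate over a period. The kinetic and elastic energies drop out, and $\mathfrak b\ge0$. Hence
$$\int_{\mathbb T}\mathfrak v(u,u)\le\int_{\mathbb T}\Big((F^0,u)+(F^1,\nabla u)+(F^2,\pi)+\langle H,\partial_td\rangle\Big).\tag{3}$$

For the nonlinear problem, set
$$J=\det\nabla X,\qquad \mathsf C=J(\nabla X)^{-\top},\qquad a=J-1,\qquad A=\mathsf C-I.$$
Define $N(U)=(N^0,N^1,N^2)$ by
$$N^0=-a\,\partial_tu+G^0,\qquad N^1=\pi A+G^1,\qquad N^2=-A:\nabla u,\tag{4}$$
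where
$$
\begin{aligned}
G^0&=-\nabla u\,\mathsf C^\top(u-\partial_t\xi)+J\,f\circ X,\\
G^1&=2\mathbb Du-J^{-1}\big(\nabla u\,\mathsf C^\top+\mathsf C(\nabla u)^\top\big)\mathsf C=:Q(\nabla\xi)\nabla u .
\end{aligned}
$$
The coefficients $a,A,Q$ are analytic functions of $\nabla\xi$ near $0$, and vanish at $0$.

In Model I the field $\xi$ is vertical, so $A_{33}=0$. If $(u,\partial_td)\in\mathcal V$, Piola's identity $\operatorname{div}A=0$ gives
$$\int_\Omega A:\nabla u=\int_\Gamma A_{33}\,\partial_t\eta=0.$$
Thus $N^2\in\Pi$ in both models.

**A small $U\in C^2(\mathbb T;Z)$ is a strong solution if and only if it solves (2) with $F=N(U)$.** Indeed,
$$(\sigma(v,p)\circ X)\mathsf C=\sigma(u,\pi)-N^1,$$
so the fluid equations become
$$\partial_tu-\operatorname{div}(\sigma(u,\pi)-N^1)=N^0,\qquad \operatorname{div}u=N^2.$$
Moreover, $\mathsf Cn=\mathcal J\,n_t\circ X$ on $\Gamma$ and $\mathsf Cn=n$ on $\Gamma_f$. Integration by parts now gives the equivalence. In Model I, (2) yields the plate equation up to a function of time. That function is absorbed by $c(t)$, because $\mathsf C_{33}=1$.

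## 4. The linear problem at one frequency

Let $(2)_k$ denote (2) with $\partial_t$ replaced by $i\tau_k$, for a complex unknown in $H^1(\Omega)^3\times\Pi\times V$. Write $\langle k\rangle=1+|k|$ and
$$\|F\|_Y=\|F^0\|_{L^4}+\|F^1\|_{W^{1,4}}+\|F^2\|_{W^{1,4}}.$$

**Proposition 3.** Assume (NR). There is an integer $\ell=\ell(s)\ge0$ such that, for every $k\in\mathbb Z$ and all data with $\|F\|_Y+\|H\|<\infty$, problem $(2)_k$ has a unique solution. It satisfies
$$\|U\|_Z\lesssim\|F\|_Y+\langle k\rangle^\ell\big(\|F\|_{L^2}+\|H\|\big).\tag{5}$$

It is essential that no power of $k$ multiplies $\|F\|_Y$.

*Proof.* Put
$$\tau=\tau_k,\quad K=\langle k\rangle,\quad \kappa=1+i\tau\delta,\quad S=\|F\|_{L^2}+\|H\|,\quad B=\|u\|_{H^1}+S.$$
The exponent $c$ below may increase from line to line, but depends only on $s$. Testing with the field from (F3) gives
$$\|\pi\|_{L^2}\lesssim K\|u\|_{H^1}+\|F\|_{L^2}.\tag{6}$$

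**Step 1: the Fredholm property.** For $k=0$, the tests $(\varphi,0)$ give a Stokes problem with $u=0$ on $\Gamma$. It is uniquely solvable by (F1) and (F3). The tests $(\mathcal E\psi,\psi)$ then determine $d$, by coercivity of $\mathfrak a$. These two kinds of tests span $\mathcal V$. We obtain a unique solution, with
$$\|u\|_{H^1}+\|\pi\|_{L^2}+\|d\|_V\lesssim S\qquad(k=0).\tag{7}$$

For $k\ne0$, use the unknown $(u,z)=(u,i\tau d)\in\mathcal V$. Apart from the pressure and the compact inertial terms, the form is
$$\mathfrak v(u,\varphi)+\mathfrak b(z,\psi)+(i\tau)^{-1}\mathfrak a(z,\psi).$$
On the diagonal, its real part controls $u$ and its imaginary part controls $z$. By Lax–Milgram and (F3), problem $(2)_k$ is Fredholm of index zero. It therefore suffices to prove an a priori bound.

**Step 2: the fluid velocity controls the solid.** Let $k\neq0$. Write $d=d^\flat+\phi$, where $\mathcal Ld^\flat=0$ and $\phi\in H_0^1(\Omega_s)^3$. By (F2),
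$$\|d^\flat\|_{H^1}+[\|\eta\|_{L^2}]_{\rm I}\lesssim B.$$
The solid equation reads
$$(\kappa\mathcal L+\tau^2)\phi=-h-\tau^2d^\flat,$$
so $\phi\in H^2$. Expand $\phi$ in Dirichlet eigenfunctions of $-\mathcal L$, and use $|\tau^2-x|\le|\tau^2-\kappa x|$ for real $x$. This gives
$$\|(\mathcal L+\tau^2)\phi\|_{L^2}\lesssim K^2B,\qquad\|\phi\|_{H^2}\lesssim K^2(\|\phi\|_{L^2}+B).\tag{8}$$

Call $\zeta$ *admissible* if it belongs to $C_c^\infty(\omega)$ and has mean zero (Model I), or belongs to $C^\infty(\Gamma)^3$ (Model II). Choose $\psi\in V$ with trace $\zeta e_3$, respectively $\zeta$, and with $\|\psi\|_V\lesssim\|\zeta\|_{H^4}$. Test $(2)_k$ with $(\mathcal E\psi,\psi)$.

By (6), the fluid terms are $O(KB\|\zeta\|_{H^4})$. After moving all derivatives onto $\zeta$, the plate terms are $O(K^2B\|\zeta\|_{H^4})$. The solid terms are
$$\kappa\mathfrak e(d,\psi)-(\tau^2d+h,\psi)=\kappa\mathfrak e(d^\flat,\psi)+\kappa(\Sigma(\phi)n_s,\psi)_\Gamma .$$
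Since $|\kappa|\ge1$, it follows that
$$|(\mathcal O\phi,\zeta)_\Gamma|\lesssim K^2B\|\zeta\|_{H^4}.\tag{9}$$

Put $w=\mathcal O\phi$. For $0<r<1$ there is an admissible $\zeta$ with
$$\|w-\zeta\|_{L^2}\lesssim r^{1/4}\|w\|_{H^{1/2}},\qquad\|\zeta\|_{H^4}\lesssim r^{-4}\|w\|_{L^2}.$$
In Model II, mollify at scale $r$. In Model I, also cut off a boundary strip of width $O(r)$. This costs $O(r^{1/4}\|w\|_{L^4})$, and $H^{1/2}(\omega)\subset L^4(\omega)$. Then restore the zero mean with a fixed bump function. Because $w$ has mean zero, this correction is bounded by the error already made.

Writing $\|w\|_{L^2}^2=(w,w-\zeta)+(w,\zeta)$ and using (9), we get
$$\|\mathcal O\phi\|_{L^2}\lesssim r^{1/4}\|\phi\|_{H^2}+r^{-4}K^2B .$$
Now (NR) and (8) give
$$\|\phi\|_{L^2}\lesssim K^{s+2}\big(r^{1/4}\|\phi\|_{L^2}+r^{-4}B\big).$$
Take $r^{1/4}$ to be a small constant times $K^{-s-2}$, and absorb the first term. We conclude that
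$$\mathfrak m(d,d)^{1/2}\lesssim K^cB.\tag{10}$$

**Step 3: viscosity controls the fluid velocity.** Testing with $(u,i\tau d)$ gives
$$
\begin{aligned}
&\mathfrak v(u,u)+\tau^2\mathfrak b(d,d)+i\tau\big(\|u\|_{L^2}^2+\tau^2\mathfrak m(d,d)-\mathfrak a(d,d)\big)\\
&\qquad=(F^0,u)+(F^1,\nabla u)+(\pi,F^2)+\langle H,i\tau d\rangle .
\end{aligned}
$$
By (6) and (10), the right side is $O(K^cSB)$. The real part gives $B^2\lesssim K^cSB$. The imaginary part then bounds $\mathfrak a(d,d)$. Thus
$$\|u\|_{H^1}+\|\pi\|_{L^2}+\|d\|_V\lesssim K^cS.\tag{11}$$
This proves uniqueness, and hence existence.

It remains to prove (5), for all $k$ including $0$. The bulk equations are
$$-\operatorname{div}\sigma(u,\pi)=F^0-\operatorname{div}F^1-i\tau u,\qquad\operatorname{div}u=F^2,\qquad-\kappa\mathcal Ld=h+\tau^2d.\tag{12}$$
By (11) and $H^1\subset L^4$, the terms $\tau u$ and $h+\tau^2d$ are $O(K^cS)$ in $L^4$.

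**Step 4: regularity in Model I.** By (11), $\|\eta\|_{H^2}\lesssim K^cS$. The Dirichlet estimates with $q=2$ give
$$\|d\|_{H^2}\lesssim K^cS,\qquad\|u\|_{H^2}+\|\pi\|_{H^1}\lesssim\|F\|_Y+K^cS .$$
Integrating by parts in $(2)_k$, we find
$$\Delta^2\eta=g+\tau^2\eta+i\tau\gamma\Delta\eta+\big(\kappa\Sigma(d)-\sigma(u,\pi)+F^1\big)_{33}\big|_\Gamma+\text{const}.$$
The constant is bounded by testing with a fixed bump function. Therefore $\|\eta\|_{H^4}\lesssim\|F\|_Y+K^cS$. By interpolation,
$$K\|\eta\|_{W^{2,4}}\lesssim K\|\eta\|_{H^3}\lesssim\|\eta\|_{H^4}+K^2\|\eta\|_{H^2}\lesssim\|F\|_Y+K^cS.$$
This bounds the boundary values of both $u$ and $d$ in $W^{7/4,4}$. The Dirichlet estimates with $q=4$ give (5).

**Step 5: regularity in Model II.** Let $\Lambda_f$ and $\Lambda_s$ be the Dirichlet-to-traction maps on $\Gamma$ for the homogeneous stationary Stokes and Lamé systems, with the homogeneous conditions on $\Gamma_f$ and $\Gamma_s$. The Robin condition makes $\Lambda_f$ well defined without a flux constraint.

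We use two standard facts from the elliptic boundary calculus [Gr, GS]. These maps are classical pseudodifferential operators of order one. Also, an invertible elliptic operator of order one on $\Gamma$ has an inverse of order $-1$, which is bounded from $W^{3/4,4}$ to $W^{7/4,4}$.

By (F1), both maps are symmetric and coercive on $H^{1/2}(\Gamma)^3$. Their principal symbols are therefore positive definite. Consequently $\Lambda_s$, and $\Lambda_f+z\Lambda_s$ for $\operatorname{Re}z\ge0$, are elliptic and invertible. By continuity of inversion, the inverses are bounded $W^{3/4,4}\to W^{7/4,4}$ uniformly for $z$ in compact subsets of this closed half-plane.

Regard the right sides of (12) as given. Let $(u^\circ,\pi^\circ,d^\circ)$ solve (12) with zero Dirichlet data on $\Gamma$ and $\Gamma_s$, and with Robin datum $F^1n$ on $\Gamma_f$. Then
$$\|u^\circ\|_{W^{2,4}}+\|\pi^\circ\|_{W^{1,4}}+|\kappa|\|d^\circ\|_{W^{2,4}}\lesssim\|F\|_Y+K^cS.$$
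The interface condition in $(2)_k$ becomes
$$\Lambda_f(u|_\Gamma)+\kappa\Lambda_s(d|_\Gamma)=F^1n-\sigma(u^\circ,\pi^\circ)n-\kappa\Sigma(d^\circ)n_s .$$
The right side is $O(\|F\|_Y+K^cS)$ in $W^{3/4,4}$.

For $k=0$ we have $u|_\Gamma=0$, and we invert $\Lambda_s$. For $k\neq0$, the left side is $(\Lambda_f+z\Lambda_s)(u|_\Gamma)$, where $z=\delta+(i\tau)^{-1}$ stays in a compact subset of $\{\operatorname{Re}z\ge0\}$. In both cases $u|_\Gamma$ and $d|_\Gamma$ are $O(\|F\|_Y+K^cS)$ in $W^{7/4,4}$. Elliptic regularity gives (5). ∎

## 5. Proof of Theorem 1(a)

### 5.1 Norms

For a periodic function $w$ with Fourier coefficients $w_k$ in a Banach space $W$, put
$$\|w\|_{j,W}^2=\sum_k\langle k\rangle^{2j}\|w_k\|_W^2,\qquad |w|_j=\|w\|_{j,L^2(\Omega)}.$$
The norm $|\cdot|_j$ is equivalent to that of $H^j(\mathbb T;L^2)$, and $\|w\|_{C^2(\mathbb T;W)}\lesssim\|w\|_{3,W}$. Young's convolution inequality gives
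$$\|bw\|_{3,W}\lesssim\|b\|_{3,W^{1,4}}\|w\|_{3,W}\qquad\text{for }W=W^{1,4}(\Omega)\text{ or }L^4(\Omega).\tag{13}$$

Write $\|\cdot\|_\infty$ for the supremum over $\mathbb T\times\Omega$. Apply the classical Moser inequalities [Ma, Ch. 2] in $t$ at each fixed point of $\Omega$, then square and integrate over $\Omega$. For integers $j\ge1$ this gives
$$
\begin{aligned}
|bw|_j&\lesssim\|b\|_\infty|w|_j+|b|_j\|w\|_\infty,\\
|[\partial_t^j,b]w|_0&\lesssim\|\partial_tb\|_\infty|w|_{j-1}+|b|_j\|w\|_\infty,\\
|\Psi(w)|_j&\lesssim|w|_j,\qquad |f\circ X|_j\lesssim\|f\|_{C_b^j}(1+|\xi|_j).
\end{aligned}\tag{14}
$$
In the last line, $\Psi$ is smooth near $0$ with $\Psi(0)=0$, and $\|w\|_\infty,\|\xi\|_\infty$ are small.

Define
$$E_j(U)=\|u\|_{j,H^1}+|\pi|_{j-1}+\|\xi\|_{j+1,H^1}.$$
Every periodic solution of (2) satisfies, for $j\ge0$,
$$E_j(U)\lesssim\|u\|_{j,H^1}+|F|_{j-1}+\|H_0\|,\tag{15}$$
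where $H_0$ is the time mean of $H$. Indeed, (6) bounds the pressure, (F2) gives $|k|\|\xi_k\|_{H^1}\lesssim\|u_k\|_{H^1}$, and (7) bounds $\xi_0$.

Fix
$$m=\ell+8,\qquad M=2m+1,\qquad\|U\|_*=\|U\|_{3,Z}+E_m(U).$$
Let $\mathcal X_L$ be the space of real $Z$-valued trigonometric polynomials of degree at most $L$ with $(u,\partial_td)\in\mathcal V$. Let $P_L$ be the Fourier projection onto $|k|\le L$.

For small $U\in\mathcal X_L$, let $\Phi_L(U)\in\mathcal X_L$ solve (2) with data $(P_LN(U),P_LH)$. It exists by Proposition 3, and is real by uniqueness.

### 5.2 An estimate without loss

**Lemma 4.** There are $R_0,C_1>0$, independent of $L$, with the following property. If $U\in\mathcal X_L$, $\|U\|_*\le R_0$, and $U=\theta\Phi_L(U)$ for some $\theta\in[0,1]$, then $\|U\|_*\le C_1\varepsilon$.

*Proof.* Put $R=\|U\|_*$.

**Bounds on the nonlinearity.** The functions $u,\nabla u,\pi,\xi,\nabla\xi,a,A,Q$ and their first time derivatives are $O(R)$ in the supremum norm. By (14),
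$$|(a,A,Q)|_{m+1}\lesssim R,\qquad |G^0|_m+|G^1|_m+|N(U)|_{m-1}\lesssim R^2+\varepsilon.\tag{16}$$

The $k$-th Fourier coefficient of $f\circ X$ is $O(\varepsilon\langle k\rangle^{-m})$ in $L^2$ and $O(\varepsilon)$ in $L^\infty$. It is therefore $O(\varepsilon\langle k\rangle^{-m/2})$ in $L^4$. As $m\ge8$, we get $\|f\circ X\|_{3,L^4}\lesssim\varepsilon$. Also $\|(\partial_tu,\partial_t\xi)\|_{3,L^4}\lesssim E_m(U)$. Hence (13) and the analyticity of $a,A,Q$ give
$$\|N(U)\|_{3,Y}\lesssim R^2+\varepsilon.$$

**Low order.** Since $\ell+3\le m-1$, Proposition 3 yields
$$\|U\|_{3,Z}\lesssim\|N(U)\|_{3,Y}+|N(U)|_{\ell+3}+\varepsilon\lesssim R^2+\varepsilon.\tag{17}$$

**Top order.** Apply (3) to $(\tilde u,\tilde\pi,\tilde d)=\partial_t^mU$. The projection $P_L$ disappears, since it is self-adjoint and fixes $U$. Thus
$$\|\tilde u\|_{0,H^1}^2\lesssim\Big|\int_{\mathbb T}\Big((\partial_t^mN^0,\tilde u)+(\partial_t^mN^1,\nabla\tilde u)+(\partial_t^mN^2,\tilde\pi)+\langle\partial_t^mH,\partial_t^{m+1}d\rangle\Big)\Big|.$$
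In the last term, move all time derivatives onto $H$. Since $M=2m+1$, the result is $O(\varepsilon R)$. By (16), the terms containing $G^0,G^1$ are $O(R^3+\varepsilon R)$.

In the remaining terms of (4), first let all $m$ derivatives fall on $\partial_tu$, $\pi$ and $\nabla u$. The two pressure terms cancel, and
$$\int_{\mathbb T}\Big(-(a\partial_t\tilde u,\tilde u)+(\tilde\pi A,\nabla\tilde u)-(A:\nabla\tilde u,\tilde\pi)\Big)=\frac12\iint\partial_ta\,|\tilde u|^2=O(R^3).\tag{18}$$

Three commutators remain. By (14) and (16),
$$|[\partial_t^m,a]\partial_tu|_0+|[\partial_t^m,A]\pi|_0\lesssim R^2,$$
so the first two contribute $O(R^3)$. The third is $w=[\partial_t^m,A]:\nabla u$, which is paired with $\tilde\pi$. It has one more time derivative:
$$\partial_tw=[\partial_t^{m+1},A]:\nabla u-\partial_tA:\nabla\tilde u .$$
By (14) and (16),
$$|\partial_tw|_0\lesssim\|\partial_tA\|_\infty|\nabla u|_m+|A|_{m+1}\|\nabla u\|_\infty\lesssim R^2 .$$
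Therefore
$$\Big|\int_{\mathbb T}(w,\tilde\pi)\Big|=\Big|\int_{\mathbb T}(\partial_tw,\partial_t^{m-1}\pi)\Big|\lesssim R^3.$$

We have shown that $\|\tilde u\|_{0,H^1}^2\lesssim R^3+\varepsilon R$. The time mean of $u$ is bounded by (17). Combining these bounds with (15)–(17) gives
$$R\lesssim R^2+\varepsilon+(R^3+\varepsilon R)^{1/2}.$$
For $R_0$ small, this implies $R\lesssim\varepsilon$. ∎

### 5.3 Solving the truncated problem

We use Darbo's theorem [De, §9]. Let $\chi(\mathcal S)$ be the infimum of the numbers $r$ such that $\mathcal S$ has a finite cover by sets of diameter at most $r$. This quantity is unchanged by adding a point or taking the convex hull. The theorem says that a continuous self-map $\Psi$ of a nonempty closed bounded convex subset of a Banach space has a fixed point if $\chi(\Psi(\mathcal S))\le\frac12\chi(\mathcal S)$ for all subsets $\mathcal S$.

Give $\mathcal X_L$ the norm $\|\cdot\|_{3,Z}$. For fixed $L$ it is equivalent to $\|\cdot\|_*$, so $\mathcal B=\{\|U\|_*\le R_0\}$ is closed, bounded and convex. Consider the seminorm
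$$\mathsf q(U)=\|(u,\nabla u,\pi,\xi,\nabla\xi)\|_\infty .$$
The embedding $W^{1,4}(\Omega)\subset C(\overline\Omega)$ is compact, so $\mathcal B$ is totally bounded for $\mathsf q$.

Let $U,U'\in\mathcal B$ and $\varepsilon\le1$. Time differentiation is bounded on polynomials of degree at most $L$. Hence
$$\|N(U)-N(U')\|_\infty\le C_L\,\mathsf q(U-U').$$
By (13), with a constant independent of $L$,
$$\|N^i(U)-N^i(U')\|_{3,W^{1,4}}\lesssim R_0\|U-U'\|_{3,Z},\qquad i=1,2.$$
Insert these bounds in (5), using the first for $N^0$ and for all terms carrying $\langle k\rangle^\ell$. We obtain
$$\|\Phi_L(U)-\Phi_L(U')\|_{3,Z}\le C_2R_0\|U-U'\|_{3,Z}+C_L'\,\mathsf q(U-U'),$$
with $C_2$ independent of $L$.

Decrease $R_0$ so that $C_2R_0\le\frac12$. Any finite cover of $\mathcal S\subset\mathcal B$ has a finite refinement by sets of arbitrarily small $\mathsf q$-diameter. Thus $\Phi_L$ is continuous and $\chi(\Phi_L(\mathcal S))\le\frac12\chi(\mathcal S)$.

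Compose $\Phi_L$ with the radial retraction onto $\mathcal B$. The image of $\mathcal S$ lies in the convex hull of $\{0\}\cup\Phi_L(\mathcal S)$, so Darbo's theorem applies. It gives $U^L\in\mathcal B$ with $U^L=\theta\Phi_L(U^L)$, where $0<\theta\le1$, and $\theta=1$ unless $\|U^L\|_*=R_0$. If $C_1\varepsilon_0<R_0$, Lemma 4 excludes that case. Hence
$$U^L=\Phi_L(U^L),\qquad\|U^L\|_*\le C_1\varepsilon .$$

### 5.4 Passing to the limit

Along a subsequence, every Fourier coefficient $U^L_k$ converges weakly in $Z$ to some $U_k$, and $\|U\|_{3,Z}\le C_1\varepsilon$. The tails are uniformly small:
$$\sum_{|k|>j}\langle k\rangle^2\|U_k^L\|_Z\lesssim j^{-1/2}\varepsilon.$$
By compact embedding, $(u^L,\nabla u^L,\pi^L,\xi^L,\nabla\xi^L)$ and $(d^L,\nabla d^L)$ converge uniformly, together with two time derivatives. In particular, $N(U^L)\to N(U)$ uniformly.

We can therefore pass to the limit in each equation $(2)_k$. The limit belongs to $C^2(\mathbb T;Z)$, has norm $O(\varepsilon)$, and solves (2) with $F=N(U)$. It is a strong solution.

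### 5.5 Uniqueness and dependence on the damping

Let $U,U'$ be strong solutions with the same data and with norms at most $r_0$ in $C^2(\mathbb T;Z)$. Denote differences by a hat. Put $E=E_0(\hat U)$ and $\rho=r_0+\varepsilon\le1$. With $a,A$ the coefficients belonging to $U$,
$$\hat N^0=-a\partial_t\hat u+w^0,\qquad\hat N^1=\hat\pi A+w^1,\qquad\hat N^2=-A:\nabla\hat u+w^2,$$
where
$$w^0=-\hat a\,\partial_tu'+\hat G^0,\qquad w^1=\pi'\hat A+\hat G^1,\qquad w^2=-\hat A:\nabla u' .$$
By the mean value theorem, $w^0,w^1,w^2$ and $\partial_tw^2$ are bounded pointwise by
$$C\rho\big(|\hat u|+|\nabla\hat u|+|\hat\xi|+|\nabla\hat\xi|+|\partial_t\hat\xi|+|\partial_t\nabla\hat\xi|\big).$$
Thus $|w^0|_0+|w^1|_0+|w^2|_1\lesssim\rho E$.

Apply (3) to $\hat U$. The cancellation in (18) occurs again, and gives
$$\|\hat u\|_{0,H^1}^2\lesssim\rho E^2+|w^2|_1|\hat\pi|_{-1}\lesssim\rho E^2 .$$
Multiplication by $a$ or $A$ has norm $O(\rho)$ on $H^1(\mathbb T;L^2)$, and by duality on $H^{-1}(\mathbb T;L^2)$. Hence $|\hat N|_{-1}\lesssim\rho E$. Now (15), with $j=0$ and zero structural force, gives
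$$E\lesssim\rho^{1/2}E.$$
For small $r_0$ and $\varepsilon_0$, this forces $E=0$. Then $\hat N=0$, and Proposition 3 gives $\hat d=0$. Decrease $\varepsilon_0$ once more so that the solution constructed above has norm at most $r_0$.

Finally, let $(\delta_j,\gamma_j)\to(\delta,\gamma)$. The corresponding solutions satisfy $\|U^j\|_{3,Z}\le C_1\varepsilon$. By the argument of §5.4, every subsequence has a further subsequence converging, in the stated topology, to a small solution for $(\delta,\gamma)$. Uniqueness identifies the limit. This proves Theorem 1(a). ∎

## 6. Resonance

### Proof of Theorem 1(b)

Suppose $d\in L^2(\mathbb T;V)$ solves $\partial_t^2d-\mathcal Ld=h$ in distributions. For $\phi\in H^2\cap H_0^1$, Green's formula gives
$$(h_k,\phi)=-(d_k,(\mathcal L+\tau_k^2)\phi)+(d_k,\Sigma(\phi)n_s)_\Gamma .$$
In Model I, $d_k|_\Gamma$ is vertical and has mean zero. So in both models,
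$$|(h_k,\phi)|\lesssim\|d\|_{L^2(\mathbb T;V)}\big(\|(\mathcal L+\tau_k^2)\phi\|_{L^2}+\|\mathcal O\phi\|_{L^2}\big).\tag{19}$$

Suppose first that $\alpha(\tau_k)=0$ for some $k\ge1$. A minimizing sequence is bounded in $H^2$. A weak limit $\phi$ has $L^2$ norm one and makes the bracket in (19) vanish. Then $h_*=\operatorname{Re}(e^{i\tau_kt}\phi)$ has the required property.

Otherwise, the failure of (NR) gives integers $2\le k_1<k_2<\cdots$ and $L^2$-normalized $\phi_j$ for which the bracket at $k_j$ is at most $k_j^{-2j}$. Since $\|\phi_j\|_{H^2}\lesssim k_j^2$, the series
$$h_*=\sum_jk_j^{-j}\operatorname{Re}\big(e^{i\tau_{k_j}t}\phi_j\big)$$
defines an element of $C^\infty(\mathbb T;H^2)$. For $h=bh_*$, inequality (19) gives $|b|\lesssim k_j^{-j}\|d\|_{L^2(\mathbb T;V)}$ for all $j$. This forces $b=0$. ∎

### Proof of Theorem 2(a)

Let $\nu_j^2$, with $\nu_j>0$, be the Dirichlet eigenvalues of $-\mathcal L$. On $H_0^1$ we have $\mathfrak e(\phi,\phi)\ge\mu\|\nabla\phi\|_{L^2}^2$. The min–max principle therefore gives $\#\{j:\nu_j\le r\}\lesssim r^3$. By the spectral theorem,
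$$\alpha(\tau)\ge\min_j|\tau^2-\nu_j^2|\ge\tau\min_j|\tau-\nu_j|\qquad(\tau>0).$$

Restrict $x=2\pi/T$ to a compact interval in $(0,\infty)$, and discard the countable set $\{\nu_j/k\}$. If $T$ is resonant, then for every $s>0$ there are infinitely many $k$ with $\min_j|kx-\nu_j|<k^{-s}$.

For each $k$, this inequality confines $x$ to $O(k^3)$ intervals of length $2k^{-s-1}$. The series $\sum_k k^{3-\theta(s+1)}$ converges when $\theta>4/(s+1)$. So the resonant values of $x$ have Hausdorff dimension at most $4/(s+1)$. Let $s\to\infty$. The map $x\mapsto2\pi/x$ preserves dimension. ∎

### Proof of Theorem 2(b)

We use Rellich's multiplier. Take $y_0=0$. By treating real and imaginary parts separately, we may assume $\phi\in H^2\cap H_0^1$ is real. Put $w=(\mathcal L+\tau^2)\phi$ and $W=\Sigma(\phi):\nabla\phi$.

On the boundary, $\nabla\phi=b\otimes n_s$ for a vector $b$, and
$$W=\Sigma(\phi)n_s\cdot b=\mu|b|^2+(\mu+\lambda)(b\cdot n_s)^2.$$
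Hence $0\le W\le\mu^{-1}|\Sigma(\phi)n_s|^2$ there. Integration by parts gives
$$\int_{\Omega_s}\mathcal L\phi\cdot(y\cdot\nabla)\phi=\frac12\int_{\partial\Omega_s}(y\cdot n_s)W+\frac12\int_{\Omega_s}W,\qquad\int_{\Omega_s}\phi\cdot(y\cdot\nabla)\phi=-\frac32\|\phi\|_{L^2}^2 .$$
Combining these with $(w,\phi)=\tau^2\|\phi\|_{L^2}^2-\int_{\Omega_s} W$, we obtain
$$\int_{\Omega_s}W=\frac12\int_{\partial\Omega_s}(y\cdot n_s)W-\Big(w,(y\cdot\nabla)\phi+\frac32\phi\Big).$$
The contribution of $\Gamma_s$ is nonpositive. Therefore
$$\|\phi\|_{H^1}^2\lesssim\|\mathcal O\phi\|_{L^2}^2+\|w\|_{L^2}\|\phi\|_{H^1},$$
uniformly in $\tau$. Thus $\inf_\tau\alpha(\tau)>0$, and (NR) holds with $s=0$ for every $T$. ∎

### Proof of Theorem 2(c)

Consider the fields satisfying $O^\top\phi(Oy)=(\det O)\phi(y)$ for every orthogonal $O$ fixing $e_3$. In cylindrical coordinates these are the torsional fields $w(r,y_3)e_\vartheta$. They form an infinite-dimensional closed subspace of $L^2$. This subspace reduces the Dirichlet Lamé operator, because the operator commutes with these symmetries. It therefore contains eigenfunctions $\phi_j$ with eigenfrequencies $\nu_j'\to\infty$.

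These fields have zero divergence and zero third component, so $\mathcal O\phi_j=0$. Hence $\alpha(\tau)\le|\tau^2-\nu_j'^2|$ for every $j$. For each $l\ge1$, the open set
$$\bigcup_{k\ge l}\ \bigcup_j\big\{T>0:\ |(2\pi k/T)^2-\nu_j'^2|<k^{-l}\big\}$$
contains all the points $2\pi k/\nu_j'$ with $k\ge l$, and is therefore dense. The intersection over $l$ is a dense $G_\delta$ by Baire's theorem. Every period in it violates (NR). ∎

## 7. Two further every-period results

**Theorem 5.** The conclusion of Theorem 1(a) holds for every $T>0$ in each of the following cases.

**(a)** Model I without the thick layer, that is, a fluid bounded by a clamped plate which may be undamped.

**(b)** The geometry of Theorem 2(b) with a thin layer on the interface. Here $\mathcal T=0$ is replaced by the componentwise equation
$$\partial_t^2\eta+\Delta_\Gamma^2\eta-\gamma\Delta_\Gamma\partial_t\eta=\mathcal T+g,\qquad\eta=d|_\Gamma,$$
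and the norms of $\eta$ and $g$ are included as in Model I.

*Proof.* (a) Take $V=\{\eta e_3:\eta\in H^2_0(\omega),\ \int\eta=0\}$ and delete all terms on $\Omega_s$. Condition (NR) was used only to prove (10), which now follows directly from (F2). The rest of Sections 3–5 is unchanged.

(b) Use $\Pi$, $\mathcal V$ and $\mathcal O$ from Model II, adding the requirement $d|_\Gamma\in H^2(\Gamma)^3$ to $V$. Keep the plate terms in the forms, with $\Delta_\Gamma$ and $\nabla_\Gamma$. Condition (NR) holds by Theorem 2(b). Steps 1–3 of Proposition 3 apply with the admissible functions of Model II. Step 4 applies with the full traction vector, no additive constant, and the Dirichlet–Robin Stokes estimate. This proves (5), and Section 5 is unchanged. ∎

**Scope.** The forces must be small and regular in time, and $M$ has not been optimized. For fixed positive damping, [BMR] allows rougher forces. The permeable wall in Model II matters. In a sealed container with concentric spherical geometry, radial vibrations of the solid are balanced by a spatially constant pressure and are undamped, a mechanism identified by Avalos and Triggiani. An every-period theorem then fails already for the linearization. I make no claim about the sealed version of Model II.
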